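# Optimal single-photon detection of weak forces in cavity optomechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well single photons can detect a classical force on the moving mirror of a cavity with intrinsic loss rate $\gamma$. For a constant force that shifts the cavity frequency by $\delta$, no adaptive $N$-photon strategy without false alarms can miss the force with probability below $(1+\delta^2/\gamma^2)^{-N}$. A passive spectrometer attains this limit for long pulses, at any coupling strength, sideband resolution and mirror temperature. We then consider a periodic force whose frequency is known only to lie below $B$. With one photon and linear optics, the optimal miss probability in the broadband limit is $[1+\pi\delta^3/(4\sqrt2\,\gamma^2B)]^{-1}$. The detectable amplitude therefore grows as $B^{1/3}$, with a sharp constant and no logarithmic factor.

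## 1. Introduction

An optomechanical cavity converts a force on its mirror into a shift of an optical resonance [1]. In the linearized regime, optical loss is known to limit this measurement [2]. In the nonlinear regime, the Fisher information has been calculated for particular preparations, mainly for lossless cavities [3–5].

Zhou *et al.* [6] proposed to read a constant force from the emission or scattering spectrum of one photon. Their smallest resolvable force is $\hbar\gamma_{\rm tot}\omega_M/(2g_0x_0)$, where $\gamma_{\rm tot}$ is the total cavity linewidth. The method requires resolved sidebands and single-photon strong coupling. For a periodic force, the frequency must be known so that the coupling can be modulated at it. This leaves open what the best sensitivity is, and whether these requirements are needed.

Partial answers exist for sensors without a moving mirror. Mitchison and Massar bounded the probability of distinguishing two lossy objects without absorption [7], and Ref. [8] bounds the mean number of absorbed photons. Górecki *et al.* obtained the largest Fisher information for the frequency of a rigid lossy cavity, and attained it by counting photons at a dark port [9]. For a signal of amplitude $\delta$ and unknown frequency in a band $B$, Allen *et al.* proved that a noiseless qubit needs a time of order $\sqrt{B/\delta^3}$. They reached this Grover–Heisenberg limit, up to polylogarithmic factors, with a quantum computer [10]. Later work gave a near-optimal analog protocol [11] and protocols for discrete frequencies [12,13]. To our knowledge, the optimal constant and error probability have not been determined.

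In this paper, we obtain matching bounds and protocols for both kinds of force. For a constant force, we prove an exact error bound for any number of photons and any force magnitude. We attain it by cancelling all phonon sidebands with two auxiliary optical modes. For a periodic force of unknown frequency, we find the asymptotically exact optimum for one photon in linear optics. The exponent $1/3$ is anticipated by Ref. [10] if the sensing time is replaced by the photon lifetime. That replacement is not a proof, because a photon can be stored outside the cavity for arbitrarily long.

Section 2 specifies the model and the allowed strategies. Sections 3 and 4 treat constant and periodic forces, and Sec. 5 discusses parameters and limitations.

## 2. Model and Hamiltonian

We use the model of Ref. [6]. In the frame rotating at the bare cavity frequency $\omega_c$, its Hamiltonian is ($\hbar=1$)

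$$
\hat H_{\rm opc}=\omega_M\hat b^\dagger\hat b-[g_0\hat n+\eta(t)](\hat b^\dagger+\hat b). \tag{1}
$$

Here $\hat b$ annihilates a phonon, $\hat n$ counts the photons in the cavity, and $\eta(t)=f(t)x_0$, where $f$ is the force and $x_0$ the zero-point fluctuation. We allow several cavity modes with the same $g_0$. Each loses photons to an undetected vacuum bath at the rate $\gamma$, called $\gamma_d$ in Ref. [6]. The rate $\gamma_c$ of escape into the detected field is a design parameter.

We displace $\hat b$ by the forced solution of $\dot\beta=-i\omega_M\beta+i\eta(t)$. Up to a scalar, the Hamiltonian becomes

$$
\hat H_{\rm opc}=\omega_M\hat b^\dagger\hat b-g_0\hat n(\hat b^\dagger+\hat b)-\delta(t)\hat n , \tag{2}
$$

with $\delta(t)=2g_0\,{\rm Re}\,\beta$. For $f(t)=f\cos(\Omega t+\phi)$,

$$
\delta(t)=\delta\cos(\Omega t+\phi),\qquad \delta=\frac{2g_0x_0f}{\omega_M(1-\Omega^2/\omega_M^2)} . \tag{3}
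$$

A constant force has $\Omega=\phi=0$. In the displaced frame the mirror starts in the same state $\rho_M$ with or without the force, as it does when the force has been applied slowly. This state is arbitrary, with finite mean phonon number $\bar n$. A suddenly applied constant force is treated in Sec. 3.2.

A *strategy* is any sequence of force-independent operations on the light and on ancillas, of any finite duration, that ends in a yes/no decision. Entanglement, intermediate measurements and feedback are allowed. The undetected bath is inaccessible, and the mirror is reached only through radiation pressure. An *$N$-photon strategy* is supplied with at most $N$ photons in total. After purification, a strategy is a unitary evolution followed by a projective measurement.

Let $P_{\rm f}$ and $P_{\rm m}$ be the false-alarm and miss probabilities. We shall bound the overlap of the two decision distributions,

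$$
\mathcal F=\sqrt{P_{\rm f}(1-P_{\rm m})}+\sqrt{(1-P_{\rm f})P_{\rm m}} . \tag{4}
$$

When $P_{\rm f}=0$, we have $P_{\rm m}=\mathcal F^2$.

## 3. Spectrometric detection of a constant force

### 3.1. Equations of motion

Both of our protocols couple the cavity to lossless auxiliary modes and set $\gamma_c=\gamma$. One photon with carrier frequency $\omega_c$ enters the cavity mode $|a_0\rangle$. Its envelope is

$$
\xi(t)=\sqrt{2/T}\,\sin(\pi t/T),\qquad 0\le t\le T,
$$

for which $\int|\dot\xi|\,dt=\sqrt{8/T}$.

Let $\chi(t)$ be the freely evolving purification of $\rho_M$. Let $\psi(t)$ be the component of the state with the photon inside the network. Under the Wigner–Weisskopf treatment,

$$
\dot\psi=-i\hat H_0\psi+[i\delta(t)-\gamma]\hat n\psi-\sqrt\gamma\,\xi|a_0\rangle\chi ,\qquad \psi(0)=0, \tag{5}
$$

where $\hat H_0$ is the force-independent Hamiltonian of the network and the mirror. The detected field receives the amplitude $\xi|a_0\rangle\chi+\sqrt\gamma\,\hat n\psi$, and the undetected bath receives $\sqrt\gamma\,\hat n\psi$.

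Suppose that $\tilde\psi$, with $\tilde\psi(0)=0$, solves Eq. (5) up to a residual $r(t)$. Put $R(t)=\int_0^t\|r\|\,dt'$. The difference $e=\psi-\tilde\psi$ obeys

$$
\frac{d}{dt}\|e\|^2+2\gamma\|\hat ne\|^2\le2\|e\|\dot R .
$$

Hence $\|e\|\le R$, and integration gives

$$
\|e(T)\|^2+2\gamma\int_0^T\|\hat ne\|^2dt\le R(T)^2 . \tag{6}
$$

The left side is the squared distance between the complete states built from $\psi$ and $\tilde\psi$, including both outgoing fields.

### 3.2. Limit set by photon loss

Consider any $N$-photon strategy. Let $\Psi_0$ and $\Psi_1$ be its complete states without and with the force, and let $\hat N_d$ count the photons in the undetected bath. For complex $\zeta$, define

$$
O(t)=\langle\Psi_0|\zeta^{\hat N_d}|\Psi_1\rangle .
$$

The operations of the strategy are common to both states and commute with $\hat N_d$, so they do not change $O$. The same holds for the force-independent part of Eq. (2). During a time $dt$, the force inserts $i\delta\hat n\,dt$ into the matrix element. The branch without absorption inserts $-\gamma\hat n\,dt$, and the branch with absorption inserts $\zeta\gamma\hat n\,dt$. Therefore

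$$
\dot O=(i\delta-\gamma+\zeta\gamma)\langle\Psi_0|\zeta^{\hat N_d}\hat n|\Psi_1\rangle .
$$

For $\zeta=1-i\delta/\gamma$, the quantity $O$ is conserved and equals 1.

Let $\Pi_k$ project onto $\hat N_d=k\le N$, and let $\Pi'_y$ project onto the decision $y$. These projectors commute, and $|\zeta|\ge1$. The Cauchy–Schwarz inequality gives

$$
1\le|\zeta|^N\sum_{k,y}\|\Pi_k\Pi'_y\Psi_0\|\,\|\Pi_k\Pi'_y\Psi_1\|\le|\zeta|^N\mathcal F .
$$

**Every $N$-photon strategy therefore satisfies**

$$
\mathcal F\ge\left(1+\delta^2/\gamma^2\right)^{-N/2}. \tag{7}
$$

The factor $\gamma^2/(\gamma^2+\delta^2)$ for $N=1$ is the continuous-time form of the constant in Ref. [7]. The same proof applies to measurements with many outcomes. Expanding in $\delta$ then recovers the bound $4N/\gamma^2$ on the Fisher information about $\delta$, in agreement with Ref. [9].

If the force is applied suddenly, as in Ref. [6], the two initial mirror states differ by the displacement $\eta/\omega_M$. By Uhlmann's theorem we may choose purifications for which $O(0)$ is their root fidelity. This multiplies the right side of Eq. (7) by a factor independent of $N$. For a thermal mirror the factor is $\exp\{-\eta^2/[2\omega_M^2(2\bar n+1)]\}$.

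### 3.3. Force detection by elastic scattering

A rigid cavity reaches Eq. (7) at critical coupling. A moving mirror spoils the dark port by scattering the photon into phonon sidebands. We remove these sidebands with two auxiliary modes $|\pm\rangle$ at frequencies $\omega_c\pm\omega_M$, which do not couple to the mirror. With a single cavity mode $|a_0\rangle$ and $\hat H_M=\omega_M\hat b^\dagger\hat b$, we take

$$
\begin{aligned}
\hat H_0={}&\hat H_M-g_0\hat n(\hat b^\dagger+\hat b)+\omega_M\big(|+\rangle\langle+|-|-\rangle\langle-|\big)\\
&+J\big(|a_0\rangle\langle+|+|a_0\rangle\langle-|+{\rm H.c.}\big).
\end{aligned}
$$

Interference of this kind is familiar from dark modes and sideband cooling in linearized systems [14,15]. Reference [16] found dark states of the mirror at special values of $g_0$. Here the cancellation is exact for every $g_0$ and every mirror state.

For a mirror state $\chi$, define

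$$
V\chi=|a_0\rangle\chi+|+\rangle\Big(\frac{g_0}{J}\hat b-\frac{J}{\omega_M}\Big)\chi+|-\rangle\Big(\frac{g_0}{J}\hat b^\dagger+\frac{J}{\omega_M}\Big)\chi . \tag{8}
$$

In the $|a_0\rangle$ component of $\hat H_0V\chi$, the hopping supplies $g_0(\hat b+\hat b^\dagger)\chi$, which cancels the radiation pressure. In the $|\pm\rangle$ components we use $(\hat H_M+\omega_M)\hat b=\hat b\hat H_M$ and $(\hat H_M-\omega_M)\hat b^\dagger=\hat b^\dagger\hat H_M$. The term $\pm\omega_M(\mp J/\omega_M)\chi$ cancels the hopping term $J\chi$. Thus

$$
\hat H_0V=V\hat H_M,\qquad \hat nV\chi=|a_0\rangle\chi . \tag{9}
$$

The cross terms in the norm cancel, leaving

$$
\|V\chi\|^2=\Lambda\equiv1+\frac{2J^2}{\omega_M^2}+(2\bar n+1)\frac{g_0^2}{J^2}.
$$

The best choice of $J$ gives $\Lambda=1+2\sqrt{2(2\bar n+1)}\,g_0/\omega_M$.

By Eq. (9), the function

$$
\tilde\psi=-\frac{\sqrt\gamma\,\xi(t)}{\gamma-i\delta}\,V\chi(t)
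$$

solves Eq. (5) up to a residual of norm at most $|\dot\xi|\sqrt{\Lambda/\gamma}$. In the corresponding complete state, the network is empty at time $T$ and the mirror has evolved freely. The photon has been reflected with amplitude

$$
1-\frac{\gamma}{\gamma-i\delta}=\frac{-i\delta}{\gamma-i\delta}. \tag{10}
$$

There is no sideband, polaron shift or Franck–Condon factor. By Eq. (6), the true state lies within $\sqrt{8\Lambda/(\gamma T)}$ of this one.

Now send $N$ photons in consecutive windows, and declare a force if any is reflected. We replace the true evolution by the ideal one, window by window. Each ideal state has an empty network and the same $\bar n$, so unitarity makes the errors add. **The spectrometer therefore satisfies**

$$
\sqrt{P_{\rm f}}\le N\sqrt{\frac{8\Lambda}{\gamma T}},\qquad
\left|\sqrt{P_{\rm m}}-\Big(1+\frac{\delta^2}{\gamma^2}\Big)^{-N/2}\right|\le N\sqrt{\frac{8\Lambda}{\gamma T}} . \tag{11}
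$$

As $T\to\infty$, Eqs. (7) and (11) coincide for every $N$, $\delta$, $g_0$, $\omega_M$ and $\bar n$. At a vanishing false-alarm rate, entanglement and feedback give no advantage. A hotter mirror only requires a longer pulse.

For equal priors, the error probability is at least $\mathcal F^2/4$. The spectrometer comes within a factor of two of this value, so it has the optimal error exponent $\ln(1+\delta^2/\gamma^2)$ per photon. This exponent is also optimal for a suddenly applied force, because Eq. (11) holds for any mirror state.

We can now compare with the emission scheme of Ref. [6]. Its resolved lines are Lorentzians of width $\gamma+\gamma_c$, and the photon is detected with probability $\gamma_c/(\gamma+\gamma_c)$. The line positions thus carry the Fisher information $2\gamma_c/(\gamma+\gamma_c)^3$. This equals $1/(4\gamma^2)$ for the choice $\gamma_c=\gamma$ made there. The click probability from Eq. (10) carries $4\gamma^2/(\gamma^2+\delta^2)^2$, which is sixteen times larger for weak forces.

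## 4. Detection of a weak periodic force

We now take $\delta(t)=\delta\cos\vartheta$ with $\vartheta=\Omega t+\phi$. Both $\phi$ and $\Omega\in[0,B]$ are unknown, and $B<\omega_M$. By Eq. (3), fixing $\delta$ fixes the force amplitude up to a relative variation $B^2/\omega_M^2$. Only one photon is available. The relevant parameter is

$$
\mathcal C=\frac{\pi\delta^3}{4\sqrt2\,\gamma^2B}. \tag{12}
$$

By the *broadband limit* we mean $B/\gamma\to\infty$ at fixed $\mathcal C$, so that $\gamma\ll\delta\ll B$.

### 4.1. Limit set by photon loss

In this subsection $P_{\rm m}$ is averaged over uniform $\Omega$ and $\phi$, so the bounds also apply to the worst case. We may extend $\Omega$ to $[-B,B]$ without changing the distribution of waveforms.

In the interaction picture of the force-free evolution, the force-free state $\Psi_0$ is constant. The state with the force obeys $\dot\Psi=i\delta\cos\vartheta\,\hat n(t)\Psi$, where $\hat n(t)$ is a projector. Expanding $\Psi=\sum_k\Phi_k(\Omega,t)e^{ik\vartheta}$ gives

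$$
\dot\Phi_k=-ik\Omega\Phi_k+\frac{i\delta}{2}\hat n(\Phi_{k-1}+\Phi_{k+1}),\qquad
\Phi_{-k}(\Omega)=\Phi_k(-\Omega). \tag{13}
$$

Initially only $\Phi_0=\Psi_0$ is nonzero. The Dyson series shows that $\Phi_k$ decays factorially in $|k|$, which justifies the rearrangements below.

A bar denotes the average over $\Omega$. Inner products of functions of $\Omega$ include this average, and $\|u\|_T^2=\int_0^T\|u\|^2dt$ over the duration of the strategy. With $u_k=\hat n\Phi_k$, the absorption probabilities without and with the force are

$$
L_0=\gamma\|\hat n\Psi_0\|_T^2\le1,\qquad L=\gamma\sum_k\|u_k\|_T^2\le1 .
$$

The averaged final overlap $O=\langle\Psi_0|\bar\Phi_0(T)\rangle$ satisfies $|O|\le\mathcal F$, by the Cauchy–Schwarz inequality for each decision. Since $\dot{\bar\Phi}_0=i\delta\,\bar u_1$,

$$
|1-O|\le\delta\sqrt{L_0/\gamma}\;\|\bar u_1\|_T . \tag{14}
$$

To bound $\bar u_1$ we use Kato's positive-commutator method [17]. Introduce the truncated Hilbert transform

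$$
(\mathcal H\Phi)(\Omega)=\frac1{i\pi}\,{\rm P}\!\int_{-B}^B\frac{\Phi(\Omega')}{\Omega-\Omega'}\,d\Omega' .
$$

It is Hermitian, has norm at most 1, and obeys $i[\Omega,\mathcal H]\Phi=(2B/\pi)\bar\Phi$. For a bounded real function $h(\Omega)$, put

$$
Q=\sum_{k\ge1}\langle\Phi_k|h\mathcal Hh\,\Phi_k\rangle .
$$

When $Q$ is differentiated, the terms coupling $k$ to $k+1$ cancel in pairs for $k\ge1$, because $h\mathcal Hh\,\hat n$ is Hermitian. What remains is

$$
\dot Q=\frac{2B}{\pi}\sum_{k\ge1}k\,\|\overline{h\Phi_k}\|^2-\delta\,{\rm Im}\langle u_1|h\mathcal Hh\,u_0\rangle .
$$

We have $Q(0)=0$. The symmetry in Eq. (13) gives $\sum_{k\ge1}\|\Phi_k\|^2\le1/2$, so $Q(T)\le\|h\|_\infty^2/2$. Keeping only $k=1$, we find

$$
\frac{2B}{\pi}\|\overline{hu_1}\|_T^2\le\frac{\|h\|_\infty^2}{2}+\delta\int_0^T|\langle u_1|h\mathcal Hh\,u_0\rangle|\,dt . \tag{15}
$$

The same symmetry gives $2\sqrt2\,\|u_0\|_T\|u_1\|_T\le\|u_0\|_T^2+2\|u_1\|_T^2\le1/\gamma$. Hence

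$$
\|\overline{hu_1}\|_T\le\|h\|_\infty Y,\qquad Y^2=\frac{\pi}{4B}\Big(1+\frac{\delta}{\sqrt2\,\gamma}\Big). \tag{16}
$$

Setting $h=1$ and using Eq. (14), we conclude that **every one-photon strategy satisfies**

$$
(1-\mathcal F)^2\le\mathcal C\,\big(1+\sqrt2\,\gamma/\delta\big). \tag{17}
$$

For $B\gg\gamma$, detection with fixed confidence thus requires $\delta\gtrsim(\gamma^2B)^{1/3}$, even with a quantum computer.

We can sharpen this bound for *linear-optical strategies*. In these, the photon passes through an arbitrary time-dependent linear network with any number of modes and ends on photodetectors. An absorbed photon gives no click, so the decision in that event does not depend on the force.

Write $u_0=\bar u_0+u_0'$ and $\bar L=\gamma\|\bar u_0\|_T^2$. Then $\|u_0'\|_T^2+2\|u_1\|_T^2\le(L-\bar L)/\gamma$. For $h=1$, the part $u_0'$ therefore contributes at most $(L-\bar L)/(2\sqrt2\,\gamma)$ to the integral in Eq. (15).

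The contribution of $\bar u_0$ involves $\mathcal H1=-i\ell$, where

$$
\ell(\Omega)=\frac1\pi\ln\frac{B+\Omega}{B-\Omega}.
$$

Let $\ell_m$ be $\ell$ clipped to $[-m,m]$. Applying Eq. (16) with $h=\ell_m$ gives

$$
\gamma\int_0^T|\langle u_1|\ell\,\bar u_0\rangle|\,dt\le m\sqrt\gamma\,Y+\|\ell-\ell_m\| .
$$

In the broadband limit $\sqrt\gamma\,Y\to0$. The last term depends only on $m$ and vanishes as $m\to\infty$. This contribution is therefore $o(1/\gamma)$, uniformly over strategies. Since also $\gamma/\delta\to0$, Eq. (15) becomes

$$
\frac{\delta^2}{\gamma}\|\bar u_1\|_T^2\le\mathcal C(L-\bar L)+o(1). \tag{18}
$$

Next split $O=O_{\rm kept}+O_{\rm lost}$ according to whether the photon was absorbed. The second part grows at the rate $\gamma\langle\hat n\Psi_0|\bar u_0\rangle$, so $|O_{\rm lost}|\le\sqrt{L_0\bar L}$. Equations (14) and (18) give

$$
\begin{aligned}
1&\le|O_{\rm kept}|+\sqrt{L_0}\Big[\sqrt{\bar L}+\sqrt{\mathcal C(L-\bar L)}\Big]+o(1)\\
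&\le|O_{\rm kept}|+\sqrt{(1+\mathcal C)L_0L}+o(1).
\end{aligned}
$$

Absorption leads to the same decision distribution under both hypotheses, which implies $\mathcal F\ge|O_{\rm kept}|+\sqrt{L_0L}$. **In the broadband limit, every linear-optical one-photon strategy therefore satisfies**

$$
\mathcal F\ge(1+\mathcal C)^{-1/2}-o(1). \tag{19}
$$

### 4.2. Force detection by a multimode network

We now show that Eq. (19) is attained, in the following sense.

*For every $\varepsilon\in(0,1/2)$ there is a number $A$ with this property. If $B\ge A^2\gamma$ and $\omega_M/B$ is sufficiently large, a single linear-optical strategy of duration $O(1/\gamma)$ has*

$$
P_{\rm f}\le\varepsilon,\qquad P_{\rm m}\le\frac1{1+\mathcal C}+\varepsilon \tag{20}
$$

*for every $\phi$, every $\Omega\in[\varepsilon B,(1-\varepsilon)B]$ and every $\delta\in[A\gamma,B/A]$. The required value of $\omega_M/B$ depends on $\varepsilon$ and $B/\gamma$, but not on $g_0$ or $\rho_M$.*

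We first remove the mirror from the problem, using its periodic disentanglement from the light [18]. The operator $\hat H_M-g_0(\hat b^\dagger+\hat b)$ has eigenvalues $j\omega_M-g_0^2/\omega_M$. With all couplings to other modes switched off, the propagator over one period $\tau=2\pi/\omega_M$, in the absence of absorption, is therefore exactly

$$
\exp\Big\{\Big[i\!\int\!\delta(t)\,dt+\frac{ig_0^2\tau}{\omega_M}-\frac{\gamma\tau}{2}\Big]\hat n\Big\}.
$$

This acts as the identity on the mirror. After each period we undo the known phase and apply a linear-optical unitary $e^{-i\hat H_0\tau}$. We also mix each cavity mode with one time bin of its detected field, with transmission probability $\gamma\tau$.

The resulting recursion contains neither $g_0$ nor $\rho_M$. It is a consistent one-step discretization of Eq. (5) with the mirror omitted. It converges to that finite-dimensional equation as $\tau\to0$, uniformly on the compact set of signals considered. It thus suffices to analyze Eq. (5) without a mirror.

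Let $K=\lceil B/\gamma\rceil$ and $\Omega_j=jB/K$. We take orthonormal modes $|o\rangle$ and $|z_j\rangle,|s_j\rangle,|d_j\rangle$ for $j=1,\dots,K$, with

$$
\hat H_0=\sum_j\Omega_j\big(|s_j\rangle\langle d_j|+|d_j\rangle\langle s_j|\big).
$$

The cavity modes are the $K+1$ combinations

$$
|a_0\rangle=\sqrt\sigma\,|o\rangle+\sqrt{\frac{1-\sigma}{K}}\sum_j|d_j\rangle,\qquad
|a_j\rangle=\frac{|z_j\rangle+|s_j\rangle}{\sqrt2},
$$

where $\sigma\le1/2$ is a small constant. The other $2K$ combinations are lossless storage modes. At time $T$ all modes are emptied onto detectors, and any click during or after the pulse is read as a force.

Without the force, $\hat H_0|o\rangle=0$ and $\hat n|o\rangle=\sqrt\sigma\,|a_0\rangle$. The argument of Sec. 3.3 applies with $V=|o\rangle/\sqrt\sigma$ and gives

$$
P_{\rm f}\le\frac{8}{\sigma\gamma T}. \tag{21}
$$

With the force, $P_{\rm m}=\gamma\|\hat n\psi\|_T^2$. Let $L_\perp$ be the part of this probability absorbed from the modes $|a_j\rangle$ with $j\ge1$, and define

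$$
X=-\sqrt\gamma\;{\rm Re}\int_0^T\xi\,\langle a_0|\psi\rangle\,dt .
$$

Equation (5) gives $\|\psi(T)\|^2+2P_{\rm m}=2X$. The part absorbed from $|a_0\rangle$ is at least $X^2$, by the Cauchy–Schwarz inequality. Hence

$$
X^2+L_\perp\le P_{\rm m}\le X . \tag{22}
$$

It remains to show that $L_\perp$ is at least about $\mathcal CX^2$. We do this with an approximate zero mode, in the spirit of the witness arguments used for quantum algorithms [19]. Below, the constants in $O(\cdot)$ depend only on $\varepsilon$.

Put $w=\delta/4$ and $\Delta_j=\Omega_j-\Omega$. Let $\mu_j=(1+2\Delta_j^2/w^2)^{-1}$ for $|\Delta_j|\le\varepsilon B/2$, and $\mu_j=0$ otherwise. Comparison with an integral gives

$$
S\equiv\sum_j\mu_j=\frac{\pi wK}{\sqrt2\,B}\Big[1+O\Big(\frac\gamma\delta+\frac\delta B\Big)\Big].
$$

With $p_j=2\mu_j/\sqrt S$ and $q_j=p_j\Delta_j/w$, define

$$
v_0=\sum_j\Big[p_j\big(\cos\vartheta\,|d_j\rangle-i\sin\vartheta\,|s_j\rangle\big)+q_j|z_j\rangle\Big].
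$$

These coefficients satisfy $\sum_j(p_j^2/4+q_j^2/2)=1$. Consequently $\|v_0\|\le2$, and

$$
\sum_{j\ge1}|\langle a_j|v_0\rangle|^2=1-\frac{\cos2\vartheta}{4}\sum_jp_j^2 . \tag{23}
$$

The overlap with the input mode is $\langle a_0|v_0\rangle=(2\lambda/\delta)\cos\vartheta$, where

$$
\lambda^2=\frac{(1-\sigma)\delta^2S}{K}=(1-\sigma)\,\mathcal C\gamma^2\Big[1+O\Big(\frac\gamma\delta+\frac\delta B\Big)\Big]. \tag{24}
$$

Let $\mathcal D=\partial_t+i\hat H_0-i\delta\cos\vartheta\,\hat n$. The relation $p_j\Delta_j=\delta q_j/4$ cancels the near-resonant terms in $\mathcal Dv_0$, leaving

$$
\begin{aligned}
\mathcal Dv_0={}&-i\lambda(1+\cos2\vartheta)|a_0\rangle
+\frac\delta4\sum_j\Big[q_j\big(\sin\vartheta\,|d_j\rangle-i\cos\vartheta\,|s_j\rangle\big)\\
&-2iq_j\cos\vartheta\,|z_j\rangle-p_j\sin2\vartheta\,\big(|z_j\rangle+|s_j\rangle\big)\Big].
\end{aligned}
$$

The sum has norm $O(\delta)$ and consists of eigenfunctions of $\partial_t+i\hat H_0$. Their eigenvalues have modulus $\Omega+\Omega_j$, $\Omega$, $2\Omega$ or $|2\Omega\pm\Omega_j|$, all at least $\Omega/2$. There is thus a periodic vector $v_1$ of norm $O(\delta/B)$ for which $(\partial_t+i\hat H_0)v_1$ cancels the sum.

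To cancel the term in $\cos2\vartheta$, we add

$$
v_2=\frac\lambda2\sum_\pm e^{\pm2i\vartheta}\,(\hat H_0\pm2\Omega+i\delta)^{-1}|a_0\rangle ,
$$

which obeys $(\partial_t+i\hat H_0)v_2=i\lambda\cos2\vartheta\,|a_0\rangle+\delta v_2$. The vector $|a_0\rangle$ has weight $\sigma$ at frequency zero and weight at most $1/(2K)$ at each $\pm\Omega_j$. The spacing of these frequencies is below $\delta$. Each resolvent vector therefore has squared norm $O(1/B\delta)$, and $\|v_2\|=O(\delta/B)$.

Altogether, $v=v_0+v_1+v_2$ satisfies

$$
\mathcal Dv=-i\lambda|a_0\rangle+r,\qquad
\|r\|=O\big(\lambda\sqrt{\delta/B}\big),\qquad
\langle a_0|v\rangle=O\big(\sqrt{\delta/B}\big).
$$

Physically, the force pins a fraction of order $\delta/B$ of the modes at zero quasi-energy, whatever their detunings. These modes act together as one resonance, coupled to the input with strength $\lambda$.

Equation (5) reads $\mathcal D\psi=-\gamma\hat n\psi-\sqrt\gamma\,\xi|a_0\rangle$, and so

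$$
\frac{d}{dt}\langle v|\psi\rangle=i\lambda\langle a_0|\psi\rangle+\langle r|\psi\rangle-\gamma\langle v|\hat n\psi\rangle-\sqrt\gamma\,\xi\langle v|a_0\rangle .
$$

We multiply by $\xi/\sqrt\gamma$ and integrate by parts, using $\|\psi\|\le1$ and $\int\xi\,dt\le\sqrt T$. The term containing $\hat n\psi$ is bounded by the Cauchy–Schwarz inequality and Eq. (23), where $\int\xi^2\cos2\vartheta\,dt=O(1/BT)$. This yields

$$
\frac\lambda\gamma\Big[X-O\Big(\sqrt{\frac{\gamma T\delta}{B}}\Big)\Big]
\le\Big[1+O\Big(\frac\delta B+\frac1{BT}\Big)\Big]\sqrt{L_\perp}+O\Big(\frac1{\sqrt{\gamma T}}+\sqrt{\frac\delta B}\Big). \tag{25}
$$

The bound on $P_{\rm m}$ in Eq. (20) is trivial for $\mathcal C\le\varepsilon$, so assume $\mathcal C>\varepsilon$. Choose $\sigma$ small, then $\gamma T$ large, and finally $A$ large. Equation (21) makes $P_{\rm f}$ as small as desired. Equations (22), (24) and (25) give

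$$
X-\sqrt{X(1-X)/\mathcal C}\le\varepsilon' ,
$$

with $\varepsilon'$ as small as desired, uniformly in the signal. For $X\ge X_*=1/(1+\mathcal C)$, the left side is at least $(X-X_*)^{3/2}/2$. Hence $P_{\rm m}\le X\le X_*+(2\varepsilon')^{2/3}$, which proves Eq. (20).

The excluded frequencies add at most $2\varepsilon$ to the averaged miss probability. Let $\omega_M/B\to\infty$, take the broadband limit, and finally let the allowed false-alarm probability tend to zero. By Eqs. (19) and (20), **the optimal miss probability for one photon in linear optics is**

$$
P_{\rm m}^{\rm opt}=\left[1+\frac{\pi\delta^3}{4\sqrt2\,\gamma^2B}\right]^{-1}. \tag{26}
$$

## 5. Discussions and conclusion

Restoring $\hbar$, the natural unit of force is $f_*=\hbar\gamma\omega_M/(2g_0x_0)$. At a vanishing false-alarm rate, the smallest forces detected with probability $1/2$ are

$$
f_{\rm const}=f_*\sqrt{2^{1/N}-1},\qquad
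f_{\rm per}=f_*\Big(\frac{4\sqrt2\,B}{\pi\gamma}\Big)^{1/3}\simeq1.22\,f_*\Big(\frac B\gamma\Big)^{1/3}.
$$

The first holds for $N$ photons and arbitrary strategies. The second holds for one photon in linear optics, in the limit of Eq. (26).

Reference [6] considers $g_0=\omega_M=2\pi\times100$ MHz, $\gamma_{\rm tot}=0.01\,\omega_M$ and $x_0=4\times10^{-15}$ m. With $\gamma_c=\gamma$, these values give $f_*\simeq4.1\times10^{-14}$ N. At the resolution threshold $2f_*$ of that work, one photon in our spectrometer reveals the force with probability $4/5$. For $\bar n=100$ the pulse must be long compared with $\Lambda/\gamma\simeq41/\gamma$.

For an unknown frequency, conventional scanning takes a time of order $B/\delta^2$ [10]. Within one photon lifetime this corresponds to an amplitude of order $f_*(B/\gamma)^{1/2}$, larger than $f_{\rm per}$ by a factor of order $(B/\gamma)^{1/6}$. At fixed $\mathcal C$ our protocol lasts $O(\sqrt{B/\delta^3})$. On the range of signals in Eq. (20), it therefore reaches the Grover–Heisenberg scaling without logarithmic overhead.

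The protocols are idealized. They assume lossless auxiliary modes and perfect detectors, and they neglect mechanical damping during the pulses, as does Ref. [6]. The periodic protocol also needs about $B/\gamma$ equivalent cavity modes and couplings switched once per mechanical period. The bounds in Eqs. (7), (17) and (19) use only the form of the force term in Eq. (2). They remain valid for a linearly damped mirror at any temperature when $\delta(t)$ is the damped response. For periodic forces, we have not found the optimal constant with quantum ancillas, or the optimum with several photons.

In conclusion, intrinsic optical loss sets an exact limit on detecting a constant force with $N$ photons. A passive spectrometer reaches it without strong coupling, resolved sidebands or a cold mirror. A single photon can also detect a periodic force of unknown frequency, at a sensitivity cost that grows only as the cube root of the bandwidth.

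## References

1. M. Aspelmeyer, T. J. Kippenberg, and F. Marquardt, Rev. Mod. Phys. **86**, 1391 (2014).
2. H. Miao, N. D. Smith, and M. Evans, "Quantum limit for laser interferometric gravitational wave detectors from optical dissipation," arXiv:1807.11734.
3. F. Armata, L. Latmiral, A. D. K. Plato, and M. S. Kim, Phys. Rev. A **96**, 043824 (2017).
4. S. Qvarfort, A. Serafini, P. F. Barker, and S. Bose, "Gravimetry through non-linear optomechanics," arXiv:1706.09131.
5. S. Qvarfort *et al.*, "Optimal estimation of time-dependent gravitational fields with quantum optomechanical systems," arXiv:2008.06507.
6. Y.-H. Zhou, Q.-S. Tan, X.-M. Fang, J.-F. Huang, and J.-Q. Liao, "Spectrometric detection of weak forces in cavity optomechanics," arXiv:1812.06752.
7. G. Mitchison and S. Massar, "Absorption-free discrimination between semi-transparent objects," arXiv:quant-ph/0003140.
8. S. Massar, G. Mitchison, and S. Pironio, "Minimal absorption measurements," arXiv:quant-ph/0102116.
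9. W. Górecki, F. Albarelli, S. Felicetti, R. Di Candia, and L. Maccone, "Interplay between time and energy in bosonic noisy quantum metrology," arXiv:2409.18791.
10. R. R. Allen, F. Machado, I. L. Chuang, H.-Y. Huang, and S. Choi, "Quantum computing enhanced sensing," arXiv:2501.07625.
11. A. M. Polloreno and G. Smith, "Simple broadband signal detection at the fundamental limit," arXiv:2601.19816.
12. B. Chen, A. Coladangelo, J. Li, and H. Zhang, "Sensing frequencies at the discrete Grover-Heisenberg limit using a single qubit," arXiv:2611.15057.
13. Y.-J. Liu *et al.*, "Optimal quantum sensing algorithms for discrete-frequency spectroscopy," arXiv:2611.21560.
14. Y.-D. Wang and A. A. Clerk, "Using interference for high fidelity quantum state transfer in optomechanics," arXiv:1110.5074.
15. Y. Guo, K. Li, W. Nie, and Y. Li, Phys. Rev. A **90**, 053841 (2014).
16. G.-F. Xu and C. K. Law, "Dark states of a moving mirror in the single-photon strong-coupling regime," arXiv:1211.5445.
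17. T. Kato, "Smooth operators and commutators," Studia Math. **31**, 535 (1968).
18. S. Bose, K. Jacobs, and P. L. Knight, Phys. Rev. A **56**, 4175 (1997).
19. T. Lee, R. Mittal, B. W. Reichardt, R. Špalek, and M. Szegedy, "Quantum query complexity of state conversion," in *Proc. FOCS* (2011), p. 344.
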